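\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\sub}{\hookrightarrow}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
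\title{A Birational Lefschetz Theorem for Semi-Invariants of Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every quiver without oriented cycles, every dimension vector, and every weight $\sigma$ carrying a nonzero semi-invariant, the semi-invariants of weight $3\sigma$ map the moduli space birationally onto its image, and those of weight $2\sigma$ map it generically finitely. Neither multiple can be lowered. The result applies in particular to the invariants counted by stretched Littlewood-Richardson coefficients.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

A stretched Littlewood-Richardson coefficient $P(n)=c^{n\nu}_{n\lambda,n\mu}$ is the Hilbert function of a polarized moduli space of flags. More generally, let $Q$ be a quiver without oriented cycles, and let $\alpha,\beta$ be dimension vectors with $\langle\alpha,\beta\rangle=0$. The moduli space $Y=Y_{\alpha,\beta}$ of $\sigma_\beta$-semistable representations of dimension $\alpha$ carries an ample line bundle $L$, and $H^0(Y,L^{\otimes n})$ is the space of semi-invariants $\SI(Q,\alpha)_{\sigma_{n\beta}}$. Three basic theorems on stretching say that $L$ determines $Y$ when it has few sections.
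\begin{itemize}
\item (Saturation) If $h^0(L)=0$, then $Y$ is empty.
\item (Fulton) If $h^0(L)=1$, then $Y$ is a point.
\item (King-Tollu-Toumazet) If $h^0(L)=2$, then $L$ maps $Y$ isomorphically to $\mathbb{P}^1$.
\end{itemize}
For Littlewood-Richardson coefficients these are due to Knutson and Tao \cite{KT}, to Knutson, Tao, and Woodward \cite{KTW}, and to Ikenmeyer \cite{Ike}, the last having been conjectured in \cite{KTT}. For quivers they are due to Derksen and Weyman \cite{DW00}, to Derksen and Weyman following Belkale \cite{DW11}, \cite{Bel}, and to Sherman \cite{She}.

When $h^0(L)$ is larger, the sections of $L$ can be constant along subvarieties of positive dimension covering $Y$. It is then natural to ask how far the weight must be stretched before the semi-invariants see all of $Y$. The known effective results concern base points, and their bounds grow with $\alpha$. Belmans et al.\ \cite{BDF} show that $L^{\otimes n}$ is globally generated once $n$ exceeds a quadratic function of $\alpha$. Derksen and Makam \cite{DM} give a linear bound for tuples of square matrices, and show that no constant bound exists. We prove that for separating general points there is a constant bound, and we find the best one. Let $\Phi_n$ be the rational map on $Y$ given by $H^0(Y,L^{\otimes n})$.

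\begin{Theorem}\label{Main}
Let $Q$ be a quiver without oriented cycles, and let $\alpha,\beta$ be dimension vectors with $\langle\alpha,\beta\rangle=0$ and $Y_{\alpha,\beta}\neq\emptyset$.
\begin{itemize}
\item[(a)] The map $\Phi_2$ is generically finite onto its image.
\item[(b)] For every $n\geq3$, the map $\Phi_n$ is birational onto its image. That is, the ratios of elements of $\SI(Q,\alpha)_{\sigma_{n\beta}}$ generate the function field of $Y_{\alpha,\beta}$.
\end{itemize}
\end{Theorem}

Both parts are sharp. On the Kronecker quiver with three arrows, there are examples in which $\Phi_1$ is not generically finite and $\Phi_2$ is not birational (Example \ref{Sharp}). Together with saturation, the theorem is a birational counterpart of the theorem of Lefschetz on abelian varieties, where an ample line bundle has a section, its square gives a finite map, and its cube gives an embedding.

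The closest earlier result we know is that of Reichstein and Vistoli \cite{RV}, who prove that $\Phi_1$ is generically finite for tuples of at least four square matrices with the determinant weight. For vector bundles on a general curve whose genus is large compared to the rank, generic injectivity of the analogue of $\Phi_1$ is proved in \cite{BV} and \cite{HH}.

The proof reconstructs a general representation $V$ from its theta divisor, the locus of $W$ with $\Hom(V,W)\neq0$. This requires two results that may be useful elsewhere. One is a connectedness criterion for quiver Grassmannians of general representations (Proposition \ref{Connected}). The other is the irreducibility of Schofield's determinant, up to factors involving only one of its arguments, for a stable pair of dimension vectors (Proposition \ref{Irreducible}). Our dimension counts for spaces of morphisms and pairs of subrepresentations descend from \cite{Sch92}, \cite{Bel}, and \cite{She}. The use of a ramification divisor comes from \cite{BKR}. The final step is modeled on the recovery of a matrix, up to diagonal similarity, from its cyclic products \cite{ES}, \cite{Loe}.

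The last section contains the examples and the consequences for tensor products.

\section{Preliminaries and Notation}\label{Prelims}

We work over $\CC$ with the conventions of \cite{She}, and write $\Rep(\alpha)$ and $\GL(\alpha)$ when $Q$ is understood. Since $Q$ has no oriented cycles, every $\GL(\alpha)$-invariant polynomial on $\Rep(\alpha)$ is constant. A dimension vector is \emph{sincere} if it has no zero entry.

For representations $V$ and $W$, put
\[
C^0(V,W)=\bigoplus_{x\in Q_0}\Hom(V(x),W(x)),\qquad C^1(V,W)=\bigoplus_{a\in Q_1}\Hom(V(ta),W(ha)).
\]
The map $d^V_W:C^0\to C^1$ sends $\phi$ to $(W(a)\phi(ta)-\phi(ha)V(a))_a$. It has kernel $\Hom(V,W)$ and cokernel $\Ext(V,W)$, and the difference of their dimensions is the Ringel form $\langle\dim V,\dim W\rangle$. We write $V\perp W$ if both spaces vanish. The vanishing of $\Ext(V,W)$ passes to subrepresentations of $V$ and to quotients of $W$. It follows that, for fixed $W$, the representations $V\perp W$ are closed under kernels, images, cokernels, and extensions.

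We use the Auslander-Reiten translate $\tau$ \cite[Chapter IV]{ASS}. It is a left exact functor with a natural isomorphism $\Ext(V,W)^*=\Hom(W,\tau V)$, and a nonprojective indecomposable $V$ is determined by $\tau V$.

If $\langle\alpha,\beta\rangle=0$, define $\theta(V,W)=\det d^V_W$ on $\Rep(\alpha)\times\Rep(\beta)$. Up to nonzero scalars, $\theta$ is multiplicative in either argument along exact sequences on whose terms it is defined. Suppose $\theta(V,W)=0$. The adjugate $\adj d^V_W$ is nonzero exactly when $\dim\Hom(V,W)=1$. In that case
\begin{equation}\label{Adjugate}
(\adj d^V_W)(y)=\psi(y)\phi,\qquad d\theta(\xi,e)=\psi(e\phi-\phi\xi),
\end{equation}
where $\phi$ spans $\Hom(V,W)$, $\psi$ spans $\Ext(V,W)^*$, and $(\xi,e)\in C^1(V,V)\oplus C^1(W,W)$ is a tangent vector.

Put $\sigma_\beta=-\langle\cdot,\beta\rangle$. We call $V$ \emph{$\beta$-semistable} if $\langle\dim V,\beta\rangle=0$ and $\langle\dim S,\beta\rangle\geq0$ for all $S\subseteq V$. Such representations form an abelian subcategory closed under extensions, whose simple objects are called \emph{$\beta$-stable} \cite{King}. By \cite{King} and part (a) below, $V$ is $\beta$-semistable if and only if $V\perp W$ for some $W\in\Rep(n\beta)$ and some $n\geq 1$.

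\begin{Theorem}[\cite{DW00}, \cite{DSW}, \cite{DW11}]\label{Known}
Let $\langle\alpha,\beta\rangle=0$.
\begin{itemize}
\item[(a)] The functions $\theta(\cdot,W)$, $W\in\Rep(\beta)$, span $\SI(Q,\alpha)_{\sigma_\beta}$. The functions $\theta(V,\cdot)$, $V\in\Rep(\alpha)$, span the semi-invariants of weight $\langle\alpha,\cdot\rangle$ on $\Rep(\beta)$, and every nonzero weight space on $\Rep(\beta)$ arises in this way for some $\alpha$. The two spaces have the same dimension $\alpha\circ\beta$, which is nonzero exactly when $Y_{\alpha,\beta}\neq\emptyset$.
\item[(b)] If $\alpha\circ\beta=1$, then $k\alpha\circ n\beta=1$ for all $k,n\geq1$.
\item[(c)] Suppose $\alpha\circ\beta\neq0$, and a general representation of dimension $\alpha$ has $c_i$ stable composition factors of dimension $\alpha_i$, the $\alpha_i$ being distinct. Then restriction to direct sums is an isomorphism
\[
\SI(Q,\alpha)_{\sigma_{n\beta}}\cong\bigotimes_i\operatorname{Sym}^{c_i}\SI(Q,\alpha_i)_{\sigma_{n\beta}}.
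\]
\end{itemize}
\end{Theorem}

We also need the following facts from \cite[Section 3]{Sch92}. The variety $\bB_{\gamma,\alpha}$ of pairs $(V,S)$, with $V\in\Rep(\alpha)$ and $S\subseteq V$ of dimension $\gamma$, is smooth and irreducible of dimension $\dim\Rep(\alpha)+\langle\gamma,\alpha-\gamma\rangle$. Its projection to $\Rep(\alpha)$ is projective, with fibers $\Gr(\gamma,V)$. The differential of the projection has kernel $\Hom(S,V/S)$ and cokernel $\Ext(S,V/S)$.

We write $\gamma\sub\alpha$ if the projection is onto. This holds if and only if $\Ext(S,I)=0$ for some $S\in\Rep(\gamma)$ and $I\in\Rep(\alpha-\gamma)$. The relation is transitive, and is preserved when both vectors are multiplied by a positive integer. If $V$ is general, then every $S\subseteq V$ satisfies $\dim S\sub\alpha$ and $\Ext(S,V/S)=0$. If $S\perp I$ for some $S$ and $I$ as above, then the projection is generically finite. In that case \emph{every} point over a general $V$ is a general point of $\bB_{\gamma,\alpha}$.

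\begin{Lemma}\label{Support}
If $V$ is $\beta$-stable and $\Hom(V,W)\neq0$ for some $W\in\Rep(\beta)$, then $V(x)=0$ whenever $\beta(x)=0$.
\end{Lemma}
\begin{proof}
If $\beta(x)=0$, the projective $P_x$ is perpendicular to $W$, hence $\beta$-semistable. If $V(x)\neq0$, there is a nonzero map $P_x\to V$, which is onto by stability. Then $\Hom(V,W)\subseteq\Hom(P_x,W)=0$, a contradiction.
\end{proof}

\section{Translation and Reduction to Stable Pairs}\label{Reduction}

Write $V\sim_nV'$ if $\theta(V,\cdot)$ and $\theta(V',\cdot)$ are nonzero and proportional on $\Rep(n\beta)$. By Theorem \ref{Known}(a), this means that $\Phi_n$ is defined at $V$ and $V'$ and takes the same value there. If $\theta(V,\cdot)\neq0$ on $\Rep(\beta)$, then restriction to direct sums shows that $V\sim_nV'$ implies $V\sim_1V'$.

\begin{Definition}
A pair $(\alpha,\beta)$ with $\alpha\circ\beta\neq0$ is \emph{stable} if
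\begin{itemize}
\item[i.] $\langle\gamma,\beta\rangle>0$ for all $\gamma\sub\alpha$ other than $0$ and $\alpha$;
\item[ii.] $\langle\alpha,\beta-\gamma\rangle>0$ for all $\gamma\sub\beta$ other than $0$ and $\beta$.
\end{itemize}
\end{Definition}

The corresponding weak inequalities hold whenever $\alpha\circ\beta\neq0$. Condition i says that a general $V\in\Rep(\alpha)$ is $\beta$-stable.

\begin{Proposition}\label{Reduce}
It suffices to prove Theorem \ref{Main} for $n=2,3$ and for stable pairs with $\alpha\circ\beta\geq2$ and $\beta$ sincere.
\end{Proposition}
\begin{proof}
Multiplication by a nonzero section of $L$ embeds $H^0(L^{\otimes n})$ in $H^0(L^{\otimes(n+1)})$, so only $n=2,3$ matter. We must show that on some dense open subset of $Y$, the fibers of $\Phi_n$ are finite for $n=2$ and single points for $n=3$. We induct on the sum of the entries of $\alpha$ and $\beta$. If $\alpha\circ\beta=1$, then $Y$ is a point by Theorem \ref{Known}(b).

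Suppose i fails, and take $\alpha_i,c_i$ as in Theorem \ref{Known}(c). Direct sum gives a surjection $\prod_iY_{\alpha_i,\beta}^{c_i}\to Y$ which is invariant under permuting equal factors. Its composite with $\Phi_n$ sends $(y_{ij})$ to the tensor $\bigotimes_i\prod_j\Phi_n(y_{ij})$. By unique factorization, this tensor determines, for each $i$, the unordered list of the points $\Phi_n(y_{ij})$. So the claim follows from the claim for the pairs $(\alpha_i,\beta)$.

Suppose ii fails. Then $\beta=\beta'+\beta''$ with both summands nonzero, $\beta'\sub\beta$, and $\langle\alpha,\beta'\rangle=0$. Every $W\in\Rep(k\beta)$ has a subrepresentation $W'$ of dimension $k\beta'$, and $\theta(\cdot,W)$ is a multiple of $\theta(\cdot,W')\theta(\cdot,W/W')$. Hence $\alpha\circ\beta'$ and $\alpha\circ\beta''$ are nonzero. Moreover, two general representations with the same images in $Y_{\alpha,\beta'}$ and in $Y_{\alpha,\beta''}$ satisfy $V\sim_kV'$ for all $k$, so they have the same image in $Y$. On the other hand, restriction to direct sums shows that if $V\sim_nV'$ for $\beta$, then the same holds for $\beta'$ and for $\beta''$. So the claim follows from the claim for $(\alpha,\beta')$ and $(\alpha,\beta'')$.

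There remain the stable pairs with $\alpha\circ\beta\geq2$. For these, $\theta(V,\cdot)$ is nonconstant for general $V$, so it has a zero. By Lemma \ref{Support}, we may delete the vertices at which $\beta$ vanishes.
\end{proof}

\section{Morphisms of Balanced Rank}\label{Rank}

Let $\iota\leq\mu,\nu$ be dimension vectors, and put $\kappa=\mu-\iota$ and $\chi=\nu-\iota$. Let $\bH(\mu,\nu)$ be the variety of triples $(A,B,\phi)$ with $A\in\Rep(\mu)$, $B\in\Rep(\nu)$, and $\phi\in\Hom(A,B)$. Let $\bH_\iota$ be the locus where $\phi$ has rank $\iota$. The kernel, image, and cokernel of $\phi$ are denoted by $S$, $I$, and $C$.

\begin{Lemma}\label{Strata}
The variety $\bH_\iota$ is irreducible of dimension
\[
\dim\Rep(\mu)+\dim\Rep(\nu)+\langle\mu,\nu\rangle-\langle\kappa,\chi\rangle .
\]
At a general point, $(S,I,C)$ is a general triple. Any point with $\Hom(S,C)\neq0$ is a limit of points of $\bH(\mu,\nu)$ of strictly larger rank.
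\end{Lemma}
\begin{proof}
The collections of linear maps $\phi$ of rank $\iota$ form a homogeneous space of dimension $\sum_x(\mu(x)\nu(x)-\kappa(x)\chi(x))$. For fixed $\phi$, the image of the linear map $(A,B)\mapsto B\phi-\phi A$ consists of all cochains carrying $S$ into $I$. It has dimension $\sum_a(\mu(ta)\nu(ha)-\kappa(ta)\chi(ha))$. So $\bH_\iota$ is a vector bundle of the stated dimension over the homogeneous space. The arrows of $S$, $I$, and $C$ can be prescribed arbitrarily.

Let $u:S\to C$ be nonzero with image $J$, and let $B_1\subseteq B$ be the preimage of $J$. Split $A/\ker u$ and $B_1$, as vector spaces, as $I\oplus J$. Their arrows then have the forms
\[
\begin{pmatrix}I(a)&0\\x(a)&J(a)\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}I(a)&y(a)\\0&J(a)\end{pmatrix}.
\]
Deform $A$ by replacing the zero block of the first matrix with $t\,y(a)$. Deform $B$ by replacing the zero block of the second with $t\,x(a)$. Keep all other blocks of $A$ and $B$. The map $\mathrm{id}_I\oplus t\cdot\mathrm{id}_J$ intertwines the new matrices. It gives a morphism $A_t\to B_t$ which equals $\phi$ at $t=0$ and has rank $\iota+\dim J$ for $t\neq0$.
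\end{proof}

\begin{Definition}
The rank $\iota$ is \emph{balanced} for $(\mu,\nu)$ if $\kappa\sub\mu$, $\iota\sub\nu$, and $S\perp C$ for general $S\in\Rep(\kappa)$ and $C\in\Rep(\chi)$.
\end{Definition}

The first two conditions say exactly that $\bH_\iota$ dominates $\Rep(\mu)$ and dominates $\Rep(\nu)$. It need not dominate their product.

\begin{Proposition}\label{Unique}
Assume that $\langle\gamma,\nu\rangle>0$ for all $\gamma\sub\mu$ other than $0$ and $\mu$. Assume also that either $\langle\mu,\nu\rangle>0$, or $\langle\mu,\nu-\gamma\rangle>0$ for all $\gamma\sub\nu$ other than $0$ and $\nu$. Then at most one nonzero rank is balanced for $(\mu,\nu)$.
\end{Proposition}
\begin{proof}
Let $\iota\neq0$ be balanced. We will find dense open sets $\Omega_\mu\subseteq\Rep(\mu)$ and $\Omega_\nu\subseteq\Rep(\nu)$ such that every morphism from a point of $\Omega_\mu$ to a point of $\Omega_\nu$ has rank at most $\iota$. Then $\iota'\leq\iota$ for any other balanced $\iota'\neq0$, and symmetry gives equality.

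Take $S,I,C$ general, so that $\Ext(S,I)=\Ext(I,C)=0$ and $S\perp C$. Let $T\subseteq I$ be the largest subrepresentation with $\Hom(T,C)=0$. Then $T\perp C$. By maximality of $T$, any $X$ with $\Hom(X,C)=0$ has $\Hom(X,I/T)=0$. Also $\Ext(S,I/T)=0$, and $\Ext(T,I/T)=0$ because $I$ is general. Thus
\begin{equation}\label{FourPerps}
S\oplus T\ \perp\ (I/T)\oplus C.
\end{equation}
Put $\eta=\dim T$, $\mu'=\kappa+\eta$, and $\nu''=\nu-\eta$. By \eqref{FourPerps}, we have $\mu'\sub\mu$ and $\eta\sub\nu$, and the projections $\bB_{\mu',\mu}\to\Rep(\mu)$ and $\bB_{\eta,\nu}\to\Rep(\nu)$ are generically finite.

We claim that there are dense open sets $U_1\subseteq\Rep(\mu')$ and $U_2\subseteq\Rep(\nu'')$ with $\Hom(A',B'')=0$ for \emph{all} $A'\in U_1$ and $B''\in U_2$. We may assume $\nu''\neq0$. Let $U_2=\{B'':T\perp B''\}$. Choose $U_1$ to consist of $\nu''$-semistable representations whose subrepresentations all have dimension vectors $\gamma\sub\mu'$. Both sets are nonempty by \eqref{FourPerps}.

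Given $A'\in U_1$, put $A_0=A'$. As long as there is a nonzero map $A_k\to T$, let $A_{k+1}$ be the kernel of one. Since $T$ is $\nu''$-semistable, so are all the $A_k$ and $A_k/A_{k+1}$. The latter are subrepresentations of $T$, so they are perpendicular to every $B''\in U_2$. The process ends at some $A_\infty$ with $\Hom(A_\infty,T)=0$. Its dimension vector $\gamma$ satisfies $\gamma\sub\mu$ and
\[
\langle\gamma,\nu\rangle=\langle\gamma,\eta\rangle+\langle\gamma,\nu''\rangle\leq0 .
\]
So $\gamma$ is $0$ or $\mu$. If $\gamma=\mu$, then $\langle\mu,\nu\rangle\leq0$ and $\mu'=\mu$. Then $\eta=\iota$ differs from $0$ and $\nu$, while $\langle\mu,\nu-\eta\rangle=0$. This violates both alternatives in the hypothesis. Hence $A_\infty=0$, and the claim follows.

By generic finiteness, every $A$ in some dense open $\Omega_\mu$ has a subrepresentation $A'$ isomorphic to a point of $U_1$. Likewise, every $B$ in some dense open $\Omega_\nu$ has a subrepresentation $B'$ with $B/B'$ isomorphic to a point of $U_2$. Any morphism $A\to B$ then carries $A'$ into $B'$. Its rank is therefore at most $\eta+(\mu-\mu')=\iota$.
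\end{proof}

\begin{Proposition}\label{Connected}
Let $\alpha=\kappa+\iota$ with $\kappa\sub\alpha$. Suppose that $\langle\gamma,\iota\rangle>0$ for every nonzero $\gamma\sub\kappa$. Then $\Gr(\kappa,V)$ is irreducible for general $V\in\Rep(\alpha)$.
\end{Proposition}
\begin{proof}
We may assume $\kappa\neq0$, so that $\langle\kappa,\iota\rangle>0$. Put $\bB=\bB_{\kappa,\alpha}$ and $\bB^{(2)}=\bB\times_{\Rep(\alpha)}\bB$. The general fiber of $\bB\to\Rep(\alpha)$ is smooth. By Stein factorization, it suffices to show that only one irreducible component of $\bB^{(2)}$ dominates $\Rep(\alpha)$.

Let $\bX$ be the variety of diagrams $S\xrightarrow{j}V\xrightarrow{p}I$ of representations of dimensions $\kappa,\alpha,\iota$, with $j$ injective and $p$ surjective. The map to $(V,\im j,\ker p)$ makes $\bX$ a principal $\GL(\kappa)\times\GL(\iota)$-bundle over $\bB^{(2)}$. We also have a map $\bX\to\bH(\kappa,\iota)$, given by $(S,I,pj)$.

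On injective and surjective linear maps, $(j,p)\mapsto pj$ is smooth and onto, with irreducible fibers of dimension $\sum_x(\alpha(x)^2-\kappa(x)\iota(x))$. Given $S,I,j,p$ such that $pj$ is a morphism, the compatible $V$ form an affine space of dimension $\sum_a\iota(ta)\kappa(ha)$. Thus $\bX\to\bH(\kappa,\iota)$ is smooth and onto with irreducible fibers, and the components of $\bB^{(2)}$ correspond bijectively to those of $\bH(\kappa,\iota)$.

Each component of $\bH(\kappa,\iota)$ is the closure of some $\bH_\upsilon$. By Lemma \ref{Strata}, there is no nonzero map from the kernel to the cokernel at its general point. By the same lemma and the fiber dimensions above, the corresponding component of $\bB^{(2)}$ has dimension
\[
\dim\Rep(\alpha)+2\langle\kappa,\iota\rangle-\langle\kappa-\upsilon,\iota-\upsilon\rangle .
\]
Suppose this component dominates $\Rep(\alpha)$. By generic smoothness, it has dimension $\dim\Rep(\alpha)+2\langle\kappa,\iota\rangle$ and dominates each copy of $\bB$. So $\langle\kappa-\upsilon,\iota-\upsilon\rangle=0$, and $\bH_\upsilon$ dominates both $\Rep(\kappa)$ and $\Rep(\iota)$. Hence $\upsilon$ is nonzero and balanced for $(\kappa,\iota)$. By Proposition \ref{Unique}, there is only one such $\upsilon$.
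\end{proof}

\section{Outline of the Proof of Theorem \ref{Main}}\label{Outline}

Let $(\alpha,\beta)$ be a stable pair and let $V$ be general. The point $\Phi_1(V)$ determines the divisor of $\theta(V,\cdot)$ in $\Rep(\beta)$. In Section \ref{Divisor} we show that, apart from components which do not depend on $V$, this divisor is a reduced and irreducible hypersurface $\Theta$. Each smooth point $W_p$ of $\Theta$ comes with morphisms $\phi_p:V\to W_p$ and $\psi_p:W_p\to\tau V$, unique up to scalars. In Section \ref{Separation} we show that the $\phi_p$ have no common kernel and that the images of the $\psi_p$ span $\tau V$. So $\tau V$ is the image of the matrix of morphisms
\[
m(p,q)=\tau\phi_q\circ\psi_p:W_p\longrightarrow\tau W_q .
\]

Expanding $\theta(V,\cdot)$ around a sum of two or three points of $\Theta$ shows that $\Phi_2(V)$ and $\Phi_3(V)$ determine the cyclic products of length two and three in this matrix. Because $\Theta$ is irreducible, the general entry is nonzero. The products of length three then determine the matrix up to rescaling its rows and columns. The products of length two determine it up to such rescaling and a finite ambiguity. This is carried out in Section \ref{Proof}.

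\section{Irreducibility of the Theta Divisor}\label{Divisor}

\begin{Proposition}\label{Irreducible}
Let $(\alpha,\beta)$ be a stable pair with $\alpha\circ\beta\geq2$ and $\beta$ sincere. Then
\[
\theta(V,W)=g_1(V)\,g(W)\,f(V,W),
\]
where $f$ is an irreducible polynomial depending on both arguments. For general $V$, the polynomial $f(V,\cdot)$ is irreducible and does not divide $g$. Every $\GL(\beta)$-invariant regular function on $U=\{g\neq0\}$ is constant.
\end{Proposition}
\begin{proof}
Since $\alpha\circ\beta\geq2$, the function $\theta$ is not a product of a function of $V$ and a function of $W$. So it has an irreducible factor $f$ depending on both. Like every factor of $\theta$, it is a semi-invariant of $\GL(\alpha)\times\GL(\beta)$. Its zero locus $D$ dominates $\Rep(\alpha)$ and $\Rep(\beta)$.

\emph{Step 1: $\dim\Hom(V,W)=1$ at a general point of $D$.} The projection $\pi:\bB_{\alpha,\alpha+\beta}\to\Rep(\alpha+\beta)$ is generically finite. The pairs $(X,V)$ with $f(V,X/V)=0$ form a prime divisor $\Delta$ in its source. Suppose $\dim\Hom(V,W)\geq2$ throughout $D$. Then $\ker d\pi$ meets the tangent space of $\Delta$ nontrivially at each smooth point, so $\pi(\Delta)$ has codimension at least $2$.

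Fix $(V_1,W_1)\notin D$, and consider
\[
u=\frac{f(V,W_1)\,f(V_1,W)}{f(V,W)},\qquad W=X/V .
\]
This is a $\GL(\alpha+\beta)$-invariant rational function on $\bB_{\alpha,\alpha+\beta}$, regular off $\Delta$. Since $\pi$ is proper, the coefficients of its minimal polynomial over $\CC(\Rep(\alpha+\beta))$ are regular off $\pi(\Delta)$. They are therefore invariant polynomials, hence constants. So $u$ is constant, which contradicts the choice of $f$.

\emph{Step 2: $f$ is the only such factor, and it is simple.} Choose a dense open $D^\circ\subseteq D$ on which no other irreducible factor of $\theta$ vanishes, and on which $\Hom(V,W)$ is spanned by a morphism $\phi$ of constant rank $\iota\neq0$. Put $\kappa=\alpha-\iota$ and $\chi=\beta-\iota$. The image of $\bH_\iota\subseteq\bH(\alpha,\beta)$ in $\{\theta=0\}$ is irreducible and contains $D^\circ$. So its closure is $D$, and the general fiber has dimension $1$. Lemma \ref{Strata} gives $\langle\kappa,\chi\rangle=0$.

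Since $D^\circ$ is open in $\{\theta=0\}$, a point of $\bH_\iota$ over $D^\circ$ is not a limit of morphisms of larger rank. By Lemma \ref{Strata} again, $\Hom(S,C)=0$ there, so $S\perp C$. Hence $\iota$ is balanced for $(\alpha,\beta)$. It is unique by Proposition \ref{Unique}, and it determines $D$.

The cochains $e\phi-\phi\xi$ in \eqref{Adjugate} are all those carrying $S$ into $I$. The quotient of $\Ext(V,W)$ by their classes is $\Ext(S,C)=0$. So $d\theta\neq0$ on $D^\circ$, and $f$ has multiplicity one. This proves the factorization.

\emph{Step 3: $f(V,\cdot)$ is irreducible for general $V$.} We first check the hypothesis of Proposition \ref{Connected}. Take $S,I,C$ general, and let $T\subseteq I$ be the largest subrepresentation with $\Hom(T,C)=0$, so that $T\perp C$. If $X\perp C$, then any morphism $X\to I$ lands in $T$, and its kernel is again perpendicular to $C$.

Start from $S$ and take kernels of nonzero maps to $I$ for as long as possible. We reach $S_\infty\subseteq S$ with $S_\infty\perp C$ and $\Hom(S_\infty,I)=0$. Also $\Ext(S_\infty,I)=0$, so $\langle\dim S_\infty,\beta\rangle=0$. As $\dim S_\infty\sub\kappa\sub\alpha$ and $\kappa\neq\alpha$, stability forces $S_\infty=0$. Thus $S$ is filtered by subrepresentations of $I$, and every nonzero $S'\subseteq S$ has a nonzero map to $I$. Since $\Ext(S',I)=0$, we get $\langle\dim S',\iota\rangle>0$, as required.

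So $\Gr(\kappa,V)$ is irreducible for general $V$. The fiber of $\bH_\iota$ over $V$ is a bundle over $\Gr(\kappa,V)$ with irreducible fibers, obtained by choosing an injective linear map on $V/S$ and then a compatible $W$. It is therefore irreducible. Since $\bH_\iota$ dominates $D$, the image of this fiber is dense in $\{f(V,\cdot)=0\}$ for general $V$. The general fiber of $D\to\Rep(\alpha)$ is reduced, as the characteristic is zero. Hence $f(V,\cdot)$ is irreducible. It does not divide $g$ for general $V$, since otherwise $f$ would have a factor depending only on $W$.

\emph{Step 4: invariants on $U$.} Let $g'$ be a semi-invariant of the same weight as $g$, and let $V$ be general. By Theorem \ref{Known}(a), $g'f(V,\cdot)$ is a linear combination of functions $\theta(V_i,\cdot)$ with $V_i\in\Rep(\alpha)$. It is thus divisible by $g$. Hence $g'/g$ is an invariant polynomial, that is, a constant. By Theorem \ref{Known}(a) and (b), the weight space of every power $g^k$ is one-dimensional. An invariant regular function on $U$ is an element of such a weight space divided by $g^k$, so it is constant.
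\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}

By Proposition \ref{Reduce}, we may work in the setting of Proposition \ref{Irreducible}. Let $\Omega\subseteq\Rep(\alpha)$ be a dense open set of $\beta$-stable $V$ such that $g_1(V)\neq0$ and $f(V,\cdot)$ is irreducible and does not divide $g$. Fix $V\in\Omega$. The zero scheme $\Theta$ of $\theta(V,\cdot)$ in $U$ is a nonempty, reduced, irreducible hypersurface.

For a smooth point $p$ of $\Theta$, let $W_p$ be the corresponding representation, and factor $\adj d^V_{W_p}$ into $\phi_p$ and $\psi_p$ as in \eqref{Adjugate}. Define a linear form $m(p,q)$ on $C^1(W_q,W_p)$ by
\[
m(p,q)(e)=\psi_p(e\phi_q).
\]
It descends to $\Ext(W_q,W_p)$. Regard $\psi_p$ as a morphism $W_p\to\tau V$. By naturality of the Auslander-Reiten formula, $m(p,q)$ is then the morphism $\tau\phi_q\circ\psi_p:W_p\to\tau W_q$. By \eqref{Adjugate}, $m(p,p)$ is the differential of $\theta(V,\cdot)$ at $p$, so it is nonzero.

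If $V'\in\Omega$ satisfies $V'\sim_1V$, then $V'$ defines the same $\Theta$, and we obtain $m'(p,q)$ in the same way.

\begin{Lemma}\label{Recover}
Suppose $m'(p,q)=a(p)b(q)m(p,q)$ for all $p,q$ in a dense set $\Theta^\circ$ of smooth points of $\Theta$, where $a(p)$ and $b(q)$ are nonzero scalars. Then $V'\cong V$.
\end{Lemma}
\begin{proof}
After rescaling the $\psi'_p$ and $\phi'_q$, we have $m'=m$. The map $\bigoplus_pW_p\to\prod_q\tau W_q$ with entries $m(p,q)$ factors through $\tau V$. By Proposition \ref{Cogenerate} below and left exactness of $\tau$, it factors as a surjection followed by an injection. So its image is isomorphic to $\tau V$, and likewise to $\tau V'$. Both $V$ and $V'$ are indecomposable, and they are not projective because $\Theta\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(b)]
Let $V'\in\Omega$ with $V'\sim_3V$, and let $p,q,r$ be smooth points of $\Theta$. Deform $W_p\oplus W_q\oplus W_r$ by off-diagonal blocks
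\[
e_1\in C^1(W_q,W_p),\qquad e_2\in C^1(W_r,W_q),\qquad e_3\in C^1(W_p,W_r).
\]
For the resulting $W$, the matrix $d^V_W$ has diagonal blocks $d_p,d_q,d_r$, and its off-diagonal blocks are composition with the $e_i$. Up to a fixed sign, the part of its determinant that is trilinear in $(e_1,e_2,e_3)$ is
\[
\tr\bigl(\adj(d_p)\,e_1\adj(d_q)\,e_2\adj(d_r)\,e_3\bigr)=\psi_p(e_1\phi_q)\,\psi_q(e_2\phi_r)\,\psi_r(e_3\phi_p).
\]
Indeed, the trace formula follows by taking Schur complements when the diagonal blocks are invertible, and holds in general by continuity. Thus there is a constant $c\neq0$ with
\begin{equation}\label{ThreePoint}
m(p,q)\otimes m(q,r)\otimes m(r,p)=c\;m'(p,q)\otimes m'(q,r)\otimes m'(r,p).
\end{equation}

Fix $r$, and let $\Theta^\circ$ be the set of smooth points $p$ with $m(p,r)\neq0$ and $m(r,p)\neq0$. This set is open and contains $r$, so it is dense. Take $q=p\in\Theta^\circ$ in \eqref{ThreePoint}. The left side is nonzero, so $m'(p,r)=b_p\,m(p,r)$ and $m'(r,p)=a_p\,m(r,p)$ for nonzero scalars $a_p,b_p$. For arbitrary $p,q\in\Theta^\circ$, equation \eqref{ThreePoint} now reads $m(p,q)=c\,a_pb_q\,m'(p,q)$. By Lemma \ref{Recover}, $V'\cong V$.
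\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(a)]
Let $V'\in\Omega$ with $V'\sim_2V$. The same expansion around $W_p\oplus W_q$ gives
\begin{equation}\label{TwoPoint}
m(p,q)\otimes m(q,p)=c\;m'(p,q)\otimes m'(q,p).
\end{equation}
On a dense open $\Theta_1\subseteq\Theta$, we can choose $\phi_p,\psi_p,\phi'_p,\psi'_p$ to be regular and nowhere zero. Then $m$ and $m'$ are regular vector-valued functions on the irreducible variety $\Theta_1\times\Theta_1$. They are nonzero on the diagonal. By \eqref{TwoPoint}, $m'$ is a rational function times $m$.

Call a prime divisor $\Delta\subseteq\Theta\times\Theta$ \emph{horizontal} if it dominates both factors. Such a divisor meets $\Theta_1\times\Theta_1$, and the vanishing orders $\ord_\Delta m$ and $\ord_\Delta m'$ do not depend on our choices. Writing $m^t(p,q)=m(q,p)$, equation \eqref{TwoPoint} gives
\[
0\leq\ord_\Delta m'\leq\ord_\Delta m+\ord_\Delta m^t .
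\]
The right side depends only on $V$, and it vanishes for all but finitely many $\Delta$. So, as $V'$ varies, there are only finitely many possibilities for the horizontal part of the zero divisor of $m'$.

Suppose $V'$ and $V''$ give the same horizontal part. Then $m''=\lambda m'$, where the rational function $\lambda$ has no horizontal zeros or poles. So $\lambda$ is a unit on $\Theta_2\times\Theta_2$ for some dense open $\Theta_2$. By Rosenlicht's lemma \cite{Ros}, a unit on a product of irreducible varieties is a product of units on the factors. Thus $\lambda=a(p)b(q)$, and $V''\cong V'$ by Lemma \ref{Recover}. Hence only finitely many isomorphism classes $V'\in\Omega$ satisfy $V'\sim_2V$.
\end{proof}

\section{Separation of Vectors by the Theta Divisor}\label{Separation}

It remains to prove the following statement, in which $V$ need not be general.

\begin{Proposition}\label{Cogenerate}
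Let $V$ be $\beta$-stable, let $g$ be a nonzero semi-invariant on $\Rep(\beta)$, and put $U=\{g\neq0\}$. Assume that every $\GL(\beta)$-invariant regular function on $U$ is constant. Assume also that the zero scheme $\Theta$ of $\theta(V,\cdot)$ in $U$ is a nonempty, reduced, irreducible hypersurface. Let $\Theta^\circ$ be a dense set of smooth points of $\Theta$.
\begin{itemize}
\item[(a)] The morphisms $V\to W$ with $W\in\Theta^\circ$ have no common kernel.
\item[(b)] If $\beta$ is sincere, the images of the morphisms $W\to\tau V$ with $W\in\Theta^\circ$ span $\tau V$.
\end{itemize}
\end{Proposition}
\begin{proof}
We prove (a) by induction on the number of vertices. We may assume that $\Theta^\circ$ is $\GL(\beta)$-stable and, by Lemma \ref{Support}, that $\beta$ is sincere.

\emph{Case 1: $g$ is constant.} Let $k\in V(x)$ lie in the common kernel. For $W$ outside $\Theta$, define
\[
\rho(W):C^1(V,W)\to W(x),\qquad y\mapsto\bigl((d^V_W)^{-1}y\bigr)(x)(k).
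\]
By \eqref{Adjugate}, the polynomial $\theta(V,W)\rho(W)$ vanishes on $\Theta^\circ$. Since $\Theta$ is reduced, $\rho$ is itself polynomial in $W$. It is also $\GL(\beta)$-equivariant.

The equivariant polynomial maps $\Rep(\beta)\to\Hom(W(z),W(x))$ are spanned by the maps $W(p)$, for $p$ a path from $z$ to $x$. To see this, apply the theorem of Le Bruyn and Procesi \cite{LP}, that invariants are generated by traces of oriented cycles, to $Q$ with one extra arrow from $x$ to $z$. So there are vectors $v_{a,p}\in V(ta)$, indexed by arrows $a$ and paths $p$ from $ha$ to $x$, with
\[
\rho(W)(y)=\sum_{a,p}W(p)\,y(a)(v_{a,p}).
\]
Substitute $y=d^V_W\phi$. For all $W$ and all $\phi\in C^0(V,W)$, we obtain
\[
\phi(x)(k)=\sum_{a,p}\Bigl(W(pa)\,\phi(ta)(v_{a,p})-W(p)\,\phi(ha)(V(a)v_{a,p})\Bigr).
\]
Since $\beta$ is sincere, we may restrict to those $W$ supported on one basis vector at each vertex. There, distinct paths ending at $x$ give distinct monomials. Comparing coefficients yields the identity
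\[
1_x\otimes k=\sum_{a,p}\bigl(pa\otimes v_{a,p}-p\otimes V(a)v_{a,p}\bigr)
\]
in $\bigoplus_z\CC\{\text{paths from }z\text{ to }x\}\otimes V(z)$, where $1_x$ is the trivial path. Applying the map $p\otimes v\mapsto V(p)v$ gives $k=0$.

\emph{Case 2: $g$ has an irreducible factor $h$.} By the hypothesis on $U$, the weight space of $h$ is one-dimensional. By Theorem \ref{Known}(a), we may take $h=\theta(E,\cdot)$, where $E$ has some dimension $\epsilon$ with $\epsilon\circ\beta=1$. Each stable composition factor of $E$ contributes a factor to $h$. This factor has nontrivial weight, because $\beta$ is sincere and the Ringel form is nondegenerate. So $E$ is $\beta$-stable. By Theorem \ref{Known}(b), $Y_{\epsilon,\beta}$ is a point. Hence the orbit of $E$ is open, and $\Ext(E,E)=0$.

By \cite[Sections 2 and 3]{Sch91}, the category $E^\perp=\{X:E\perp X\}$ is equivalent to the category of representations of a quiver $Q'$ with no oriented cycles and one vertex fewer. The equivalence is exact and preserves $\Ext$. If $\beta$ corresponds to $\beta'$, it induces an isomorphism
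\begin{equation}\label{Bundle}
\GL(\beta)\times^{\GL(\beta')}\Rep(Q',\beta')\cong\{h\neq0\}.
\end{equation}
(The equivalence is given by tensoring with a bimodule, so it defines a bijective morphism onto this smooth variety.)

The stable representations $E$ and $V$ are not isomorphic, because $\theta(V,\cdot)$ has a zero on $U$ and $h$ does not. So $\Hom(E,V)=0$. The universal extension
\[
0\to V\to V^+\to E^{\oplus l}\to0,\qquad l=\dim\Ext(E,V),
\]
therefore lies in $E^\perp$, and it is $\beta$-semistable. We check that it is stable in $E^\perp$. Let $X\subseteq V^+$ be a nonzero subobject in $E^\perp$ with $\langle\dim X,\beta\rangle=0$. Then $X\cap V$ is $0$ or $V$. In the first case $X$ is a sum of copies of $E$, which is impossible. In the second case $V^+/X$ is a sum of copies of $E$ lying in $E^\perp$, so $X=V^+$.

For $W\in U$, restriction is an isomorphism $\Hom(V^+,W)\cong\Hom(V,W)$. Moreover $\theta(V^+,\cdot)$ is a nonzero multiple of $h^l\theta(V,\cdot)$, so $V^+$ also defines the scheme $\Theta$. By \eqref{Bundle}, the hypothesis on invariant functions, the irreducibility of $\Theta$, and the density of $\Theta^\circ$ all pass to $\Rep(Q',\beta')$. By \eqref{Adjugate}, $W$ is a smooth point of the zero scheme exactly when $\Hom(V^+,W)$ is spanned by a single $\phi$ and $\phi^*:\Ext(W,W)\to\Ext(V^+,W)$ is nonzero. The equivalence preserves this condition, so reducedness and smoothness pass to $Q'$ as well. By induction, the morphisms $V^+\to W$ have no common kernel. Neither do their restrictions to $V$. This proves (a).

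For (b), let $W^*$ denote the dual of $W$, a representation of the opposite quiver. Let $\Tr X=(\tau X)^*$ be the transpose of $X$. The functor $\Tr$ is a duality between the representations without projective summands of $Q$ and of its opposite, and it preserves short exact sequences of such representations. Since $\beta$ is sincere, no $\beta$-semistable representation of either quiver has a projective summand.

Let $0\to P_1\to P_0\to X\to0$ be a minimal projective resolution. The map computing $\Hom$ and $\Ext$ from $\Tr X$ to $W^*$ is the dual of $\Hom(P_0,W)\to\Hom(P_1,W)$. So $\theta(\Tr X,W^*)$ and $\theta(X,W)$ agree up to a nonzero constant. It follows that $\Tr$ is a duality between the two categories of $\beta$-semistable representations. In particular, $\Tr V$ is stable and defines the same scheme $\Theta$. By (a), the morphisms $\Tr V\to W^*$ with $W\in\Theta^\circ$ have no common kernel. Dualizing gives (b).
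\end{proof}

\section{Sharpness and Invariants of Tensor Products}\label{Tensor}

\begin{Example}\label{Sharp}
Let $Q$ have three arrows from vertex $1$ to vertex $2$. Take $\alpha=(k,k)$ with $k\geq3$, and $\beta=(2,1)$. A representation is a triple $(A_1,A_2,A_3)$ of $k\times k$ matrices. The general one is stable, and $\dim Y=k^2+1$. The semi-invariants of weight $\sigma_{n\beta}=(n,-n)$ are spanned by the functions $\det(\sum_iA_i\otimes T_i)$, where the $T_i$ are $n\times n$ matrices \cite{DW00}, \cite{DM}.

For $n=1$, these span a space of dimension at most $\binom{k+2}{2}\leq k^2+1$. So $\Phi_1$ is not generically finite.

For $n=2$, a general triple $(T_i)$ can be normalized to $(\mathrm{Id},T_2,T_3)$. A general pair of $2\times2$ matrices is conjugate to its transpose, being determined by the traces of words of length at most two. Hence $\Phi_2$ takes the same value at $(A_i)$ and at the transposed triple $(A_i^t)$. But a general triple $(\mathrm{Id},X,Z)$ is not isomorphic to its transpose, since $\tr(X^2Z^2XZ)\neq\tr(X^2ZXZ^2)$. To verify this, take $X$ a general diagonal matrix and $Z$ the permutation matrix of a $3$-cycle. So $\Phi_2$ is not birational.
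\end{Example}

Finally, let $\lambda^1,\dots,\lambda^s$, $s\geq3$, be dominant weights of $\SL_r$, with irreducible representations $V_{\lambda^i}$. Let $\mathcal{M}_\lambda$ be the moduli space of semistable $s$-tuples of flags in $\CC^r$ with these weights, and put
\[
R_n=(V^*_{n\lambda^1}\otimes\cdots\otimes V^*_{n\lambda^s})^{\SL_r}.
\]
Assume $R_1\neq0$. By \cite[Section 9]{She}, there are a flag quiver and dimension vectors $\alpha,\beta$ with $\mathcal{M}_\lambda\cong Y_{\alpha,\beta}$, in such a way that $R_n$ corresponds to $H^0(Y,L^{\otimes n})$. Theorem \ref{Main} gives the following.

\begin{Corollary}
For every $r$ and all weights with $R_1\neq0$, the ratios of elements of $R_3$ generate the function field of $\mathcal{M}_\lambda$, and the ratios of elements of $R_2$ generate a subfield of finite index. In particular, if the polynomial $P(n)=c^{n\nu}_{n\lambda,n\mu}$ is nonzero of degree $d$, then there are $d+1$ algebraically independent invariants among those counted by $c^{2\nu}_{2\lambda,2\mu}$.
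\end{Corollary}

We have not determined the pairs $(\alpha,\beta)$ for which $\Phi_1$ or $\Phi_2$ is already birational.

\begin{thebibliography}{BDF+22}

\bibitem[ASS06]{ASS} I. Assem, D. Simson, and A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 1}, Cambridge University Press, 2006.

\bibitem[BDF+22]{BDF} P. Belmans, C. Damiolini, H. Franzen, V. Hoskins, S. Makarova, and T. Tajakka, \emph{Projectivity and effective global generation of determinantal line bundles on quiver moduli}, arXiv:2210.00033.

\bibitem[Bel07]{Bel} P. Belkale, \emph{Geometric proof of a conjecture of Fulton}, Adv. Math. \textbf{216} (2007).

\bibitem[BKR12]{BKR} P. Belkale, S. Kumar, and N. Ressayre, \emph{A generalization of Fulton's conjecture for arbitrary groups}, Math. Ann. \textbf{354} (2012).

\bibitem[BV12]{BV} S. Brivio and A. Verra, \emph{Pl\"ucker forms and the theta map}, Amer. J. Math. \textbf{134} (2012).

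\bibitem[DM17]{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. \textbf{310} (2017).

\bibitem[DSW07]{DSW} H. Derksen, A. Schofield, and J. Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. London Math. Soc. \textbf{76} (2007).

\bibitem[DW00]{DW00} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem[DW11]{DW11} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem[ES73]{ES} G. M. Engel and H. Schneider, \emph{Cyclic and diagonal products on a matrix}, Linear Algebra Appl. \textbf{7} (1973).

\bibitem[HH17]{HH} G. H. Hitching and M. Hoff, \emph{Tangent cones to generalised theta divisors and generic injectivity of the theta map}, Compos. Math. \textbf{153} (2017).

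\bibitem[Ike16]{Ike} C. Ikenmeyer, \emph{Small Littlewood-Richardson coefficients}, J. Algebraic Combin. \textbf{44} (2016).

\bibitem[Kin94]{King} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. \textbf{45} (1994).

\bibitem[KT99]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[KTT04]{KTT} R. C. King, C. Tollu, and F. Toumazet, \emph{Stretched Littlewood-Richardson and Kostka coefficients}, CRM Proc. Lecture Notes \textbf{34} (2004).

\bibitem[KTW04]{KTW} A. Knutson, T. Tao, and C. Woodward, \emph{The honeycomb model of $GL_n(\CC)$ tensor products II}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem[Loe86]{Loe} R. Loewy, \emph{Principal minors and diagonal similarity of matrices}, Linear Algebra Appl. \textbf{78} (1986).

\bibitem[LP90]{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990).

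\bibitem[Ros61]{Ros} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc. \textbf{12} (1961).

\bibitem[RV17]{RV} Z. Reichstein and A. Vistoli, \emph{On the dimension of the locus of determinantal hypersurfaces}, Canad. Math. Bull. \textbf{60} (2017).

\bibitem[Sch91]{Sch91} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. \textbf{43} (1991).

\bibitem[Sch92]{Sch92} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992).

\bibitem[She17]{She} C. Sherman, \emph{Quiver generalization of a conjecture of King, Tollu, and Toumazet}, J. Algebra \textbf{480} (2017); arXiv:1603.05626.

\end{thebibliography}
\end{document}
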